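\documentclass[letterpaper,11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of the Volume-Sensitive Bound\\ for Polytope Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic problem of convex geometry asks how many facets a polytope needs in order to lie within Hausdorff distance $\eps$ of a convex body $K$ in $\RE^d$. For fixed $d$, Dudley's classical answer is $O((\diam(K)/\eps)^{(d-1)/2})$. Arya and Mount showed that if $K$ has width at least $\eps$ in every direction, then $\diam(K)$ can be replaced by the diameter $\Delta_d(K)$ of a ball with the same volume as $K$. Their analysis involves Macbeath regions, polarity, Mahler volumes and the Hilbert metric, and they asked for a simpler one.

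We give a short, self-contained proof of their theorem, with an explicit constant. We enclose $K$ in a box of comparable volume, weight each coordinate of a normal vector by the $d$th root of the corresponding side of the box, and keep one halfspace for each cell of a grid. The error estimate is the inequality $4\alpha\beta \leq (\alpha+\beta)^2$, and the number of cells is a single product. The same grid gives the same bound for the number of vertices.
\end{abstract}

\section{Introduction} \label{s:intro}

Let $K$ be a convex body in $\RE^d$ and let $\eps > 0$. An \emph{outer $\eps$-approximation} of $K$ is a polytope that contains $K$ and has all of its points within distance $\eps$ of $K$. We are interested in how few facets such a polytope can have. Bronstein~\cite{Bro08} surveys the large literature on this question. We treat $d$ as a constant, and we consider \emph{uniform} bounds, which assume no smoothness and do not require $\eps$ to be small in a way that depends on the curvature of $K$.

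The first such bounds were stated in terms of the diameter. For $\eps \leq \diam(K)$, Dudley~\cite{Dud74} obtained $O((\diam(K)/\eps)^{(d-1)/2})$ facets, and Bronshteyn and Ivanov~\cite{BrI76} obtained the same number of vertices. Har-Peled and Jones~\cite{HaJ24} give a short account of Dudley's proof. These bounds have the right order for a ball, but thin bodies can do much better. Arya, da Fonseca, and Mount~\cite{AFM12} replaced $\diam(K)$ by the diameter of a ball with the same surface area as $K$, and Bonnet~\cite{Bon18} gave bounds for elongated bodies in terms of intrinsic volumes. Arya and Mount~\cite{ArM23} then reached the \emph{volume diameter}
\[
    \Delta_d(K) ~=~ 2 \left( \frac{\vol(K)}{\vol(B^d_2)} \right)^{1/d},
\]
where $B^d_2$ is the Euclidean unit ball. By the isoperimetric inequality, their bound implies the area-sensitive one. Their theorem, to which we add a value for the constant, is the following.

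\begin{theorem}[Arya and Mount~\cite{ArM23}] \label{thm:main}
Let $\eps > 0$, and let $K \subset \RE^d$ be a convex body whose width is at least $\eps$ in every direction. Then $K$ has an outer $\eps$-approximation with at most
\[
    c_d \left( \frac{\Delta_d(K)}{\eps} \right)^{\frac{d-1}{2}}
\]
facets, where $c_d$ depends only on $d$. One may take $c_d = (6d)^d$.
\end{theorem}

Balls show that no better function of the volume is possible, apart from the constant. Some condition on the width is necessary, since flattening a ball sends its volume to zero without making it easy to approximate.

The proof in~\cite{ArM23} passes to the polar and covers the boundary of one body by Macbeath regions of a second, the harmonic-mean body. It establishes a relative fatness property of this pair by computing with cross ratios in the Hilbert metric. It then counts the regions, one dyadic scale at a time, using a Mahler-type inequality from~\cite{AFM24}. The authors close by asking for a simpler analysis. Later work has streamlined the counting of Macbeath regions for the diameter-based bound~\cite{AbM26} and has established polarity duality for coverings by Hilbert balls~\cite{ArM26}, but we know of no other proof of Theorem~\ref{thm:main}.

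Our proof uses none of this machinery. It shows that a Dudley-type construction already gives the volume-sensitive bound once the normal vectors are scaled suitably. There is no decomposition into scales, and the only fact about convex bodies that the proof takes for granted is the existence of a supporting hyperplane at each boundary point.

Section~\ref{s:techniques} explains the idea and its sources. Section~\ref{s:prelim} fixes notation and constructs a bounding box. Section~\ref{s:classes} proves the counting lemma, and Section~\ref{s:hausdorff} deduces Theorem~\ref{thm:main}. As an additional result, Section~\ref{s:vertices} gives the analogous bound for vertices.

\section{Overview of Techniques} \label{s:techniques}

Suppose that $x$ and $y$ are boundary points of a convex body, with outer normals $u$ and $v$. The distance from $x$ to the supporting hyperplane at $y$ is at most $\inner{x-y}{u-v}/\|v\|$. We therefore want to sort all point-normal pairs into a few classes, within each of which $\inner{x-y}{u-v} < \eps\|v\|$. One hyperplane per class will then suffice.

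The classical way to do this is to group pairs by the sum $x+u$, because
\[
    4 \inner{x-y}{u-v} ~\leq~ \|(x+u)-(y+v)\|^2 .
\]
This idea underlies the constructions of Dudley~\cite{Dud74} and of Bronshteyn and Ivanov~\cite{BrI76}, and their refinements by Reisner, Sch\"utt, and Werner~\cite{RSW01} and by Bonnet~\cite{Bon18}. In convex analysis, the passage from $(x,u)$ to $x+u$ is known as Minty's parametrization~\cite{Min62}. We apply it one coordinate at a time, each coordinate with its own scale. We also borrow from~\cite{AFM12} the device of splitting the normals into $2d$ families according to their dominant coordinate.

The new ingredient is the rule that decides which coordinate is dominant. The following rough count, on which the proof does not rely, motivates it. Let the body lie in a box with half-sides $a_1,\ldots,a_d$. Choose weights $w_1,\ldots,w_d > 0$, and scale each normal so that $\max_k w_k|u_k| = 1$. Consider the normals with $u_j = 1/w_j$. Their length is at least $1/w_j$, so we can afford an error of $\eps/w_j$. Coordinate $j$ contributes nothing to $\inner{x-y}{u-v}$. In any other coordinate $k$, the points have range about $a_k$ and the normals have range about $1/w_k$, so about $\sqrt{a_k w_j/(w_k \eps)}$ grid intervals are needed. The number of cells is thus about
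\[
    \prod_{k \neq j} \sqrt{\frac{a_k w_j}{w_k\, \eps}}
    ~=~ \left( \frac{1}{\eps^{d-1}} \cdot \frac{a_1 \cdots a_d}{w_1 \cdots w_d} \cdot \frac{w_j^d}{a_j} \right)^{1/2}.
\]
With equal weights, this depends on the area of the $j$th facet of the box, and we get the area-sensitive bound. With $w_k = a_k^{1/d}$, it is the same for every $j$ and depends only on the volume of the box. This choice gives Theorem~\ref{thm:main}.

\section{Preliminaries} \label{s:prelim}

A \emph{convex body} is a compact convex set with nonempty interior. We write $\bd K$ for its boundary, $\oplus$ for the Minkowski sum, and $\inner{\cdot}{\cdot}$ and $\|\cdot\|$ for the Euclidean inner product and norm. The $k$th coordinate of a vector $x$ is $x_k$. The \emph{width} of $K$ in the direction of a unit vector $e$ is $\max_{x,y \in K} \inner{x-y}{e}$. A polytope $P$ is an outer $\eps$-approximation of $K$ exactly when $K \subseteq P \subseteq K \oplus \eps B^d_2$. Since $\vol(B^d_2) \leq 2^d$, we have $\vol(K) \leq \Delta_d(K)^d$.

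A nonzero vector $u$, not necessarily of unit length, is an \emph{outer normal} of $K$ at $x \in \bd K$ if $\inner{z-x}{u} \leq 0$ for all $z \in K$. Every boundary point has at least one.

We need a box around $K$ of comparable volume. The greedy construction below is standard (see~\cite{BeH93,BaH01} for versions of it), and we include the proof for completeness.

\begin{lemma} \label{lem:box}
Let $K$ and $\eps$ be as in Theorem~\ref{thm:main}. In a suitable Cartesian coordinate system, $K \oplus \eps B^d_2$ lies in a box $\prod_{k=1}^d [-a_k,a_k]$ such that $a_k \geq \eps$ for all $k$ and $(a_1 \cdots a_d)^{1/d} \leq 3d\,\Delta_d(K)$.
\end{lemma}

\begin{proof}
Place the origin $O$ at any point of $K$, and let $E_0 = \{O\}$. For $k = 1,\ldots,d$, let $p_k$ be a point of $K$ farthest from $E_{k-1}$, let $b_k > 0$ be its distance from $E_{k-1}$, and let $E_k$ be the linear span of $p_1,\ldots,p_k$. The simplex with vertices $O,p_1,\ldots,p_d$ lies in $K$ and has volume $b_1 \cdots b_d/d!$. Hence
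\[
    b_1 \cdots b_d ~\leq~ d!\,\vol(K) ~\leq~ \big(d\,\Delta_d(K)\big)^d .
\]
Take the Gram--Schmidt orthonormalization of $p_1,\ldots,p_d$ as the coordinate basis. The $k$th axis is orthogonal to $E_{k-1}$, so every $x \in K$ satisfies $|x_k| \leq \dist(x,E_{k-1}) \leq b_k$. The width of $K$ along this axis is therefore at most $2b_k$, which gives $\eps \leq 2b_k$. Thus $a_k = 3b_k$ is at least $b_k + \eps$, and all the claims follow.
\end{proof}

\section{Bounding the Number of Classes} \label{s:classes}

The next lemma is the heart of the proof. It concerns only two boxes, and makes no reference to $K$. Given positive $a_1,\ldots,a_d$, define $w_k = a_k^{1/d}$ and
\[
    R ~=~ \prod_{k=1}^d [-a_k,a_k],
    \qquad
    U ~=~ \Big\{ u \in \RE^d \,:\, \max_{k} w_k |u_k| = 1 \Big\}.
\]
Note that every nonzero vector has a positive multiple in $U$.

\begin{lemma} \label{lem:classes}
Suppose that $a_k \geq \eps > 0$ for all $k$, and let $g = (a_1 \cdots a_d)^{1/d}$. Then $R \times U$ can be partitioned into at most $2d\,(9dg/\eps)^{(d-1)/2}$ classes so that any two pairs $(x,u)$ and $(y,v)$ in the same class satisfy
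\[
    \inner{x-y}{u-v} ~<~ \eps\|v\| .
\]
\end{lemma}

\begin{proof}
First sort the pairs $(x,u)$ into $2d$ families, according to the smallest index $j$ with $w_j|u_j| = 1$ and the sign of $u_j$. Fix one family. For each $k \neq j$, let
\[
    t_k ~=~ \sqrt{d\, w_k^{d-1} w_j/\eps}.
\]
All the weights are at least $\eps^{1/d}$, so $t_k \geq 1$. Partition $[-2,2]$ into $\lceil 2t_k \rceil \leq 3t_k$ intervals of equal length, which is at most $2/t_k$, and record the interval that contains the number
\[
    \frac{x_k}{a_k} + w_k u_k ~\in~ [-2,2].
\]
Two pairs of the family belong to the same class if their records agree for every $k \neq j$. Since
\[
    \prod_{k \neq j} \big( w_k^{d-1} w_j \big) ~=~ (w_1 \cdots w_d)^{d-1} ~=~ g^{d-1},
\]
the family has at most $\prod_{k \neq j} 3t_k = (9dg/\eps)^{(d-1)/2}$ classes.

Now let $(x,u)$ and $(y,v)$ be in the same class. For $k \neq j$, the numbers $\alpha = (x_k-y_k)/a_k$ and $\beta = w_k(u_k-v_k)$ satisfy $|\alpha+\beta| \leq 2/t_k$. Therefore $\alpha\beta \leq (\alpha+\beta)^2/4 \leq 1/t_k^2$, and
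\[
    (x_k-y_k)(u_k-v_k) ~=~ \frac{a_k}{w_k}\,\alpha\beta ~\leq~ \frac{w_k^{d-1}}{t_k^2} ~=~ \frac{\eps}{d\,w_j}.
\]
The $j$th term of the inner product vanishes, because $u_j = v_j = \pm 1/w_j$. Adding the other $d-1$ terms gives $\inner{x-y}{u-v} < \eps/w_j = \eps|v_j| \leq \eps\|v\|$.
\end{proof}

\section{Uniform Volume-Sensitive Bounds} \label{s:hausdorff}

To build the polytope, we take one supporting halfspace of the enlarged body $K \oplus \eps B^d_2$ from each class and move it inward by $\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L = K \oplus \eps B^d_2$. Take the box $R \supseteq L$ of Lemma~\ref{lem:box}, and partition $R \times U$ as in Lemma~\ref{lem:classes}. Since $g \leq 3d\,\Delta_d(K)$, the number of classes is at most
\begin{equation} \label{eq:count}
    2d \left( \frac{27 d^2\, \Delta_d(K)}{\eps} \right)^{\frac{d-1}{2}}
    ~\leq~ (6d)^d \left( \frac{\Delta_d(K)}{\eps} \right)^{\frac{d-1}{2}} .
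\end{equation}
Call $(y,v) \in R \times U$ a \emph{contact} of $L$ if $y \in \bd L$ and $v$ is an outer normal of $L$ at $y$. Select one contact from each class that contains any, and let $P$ be the intersection, over the selected contacts, of the halfspaces
\[
    H(y,v) ~=~ \big\{ z \in \RE^d \,:\, \inner{y-z}{v} \geq \eps\|v\| \big\}.
\]

We first check that $K \subseteq P$. If $z \in K$ and $(y,v)$ is a contact, then $z + \eps v/\|v\|$ lies in $L$. Hence $\inner{z-y}{v} + \eps\|v\| \leq 0$, which says that $z \in H(y,v)$.

Next we check that $P$ contains no point of $\bd L$. Given $x \in \bd L$, choose an outer normal $u \in U$ at $x$, and let $(y,v)$ be the contact selected from the class of $(x,u)$. Since $y \in L$, we have $\inner{y-x}{u} \leq 0$. By Lemma~\ref{lem:classes},
\begin{equation} \label{eq:error}
    \inner{y-x}{v} ~\leq~ \inner{y-x}{v-u} ~<~ \eps\|v\| ,
\end{equation}
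and so $x \notin H(y,v)$.

A segment from a point of $K$ to a point outside $L$ must meet $\bd L$. As $P$ is convex, contains $K$ and avoids $\bd L$, it follows that $K \subseteq P \subseteq L$. In particular, $P$ is bounded, so it is a polytope and an outer $\eps$-approximation of $K$. It has at most one facet per class, and Eq.~\eqref{eq:count} completes the proof.
\end{proof}

\section{Volume-Sensitive Bounds for Vertices} \label{s:vertices}

Keeping the point of each selected contact, rather than its halfspace, gives an inner approximation. This is the volume-sensitive form of the bound of Bronshteyn and Ivanov.

\begin{theorem} \label{thm:vertices}
Let $K$ and $\eps$ be as in Theorem~\ref{thm:main}. There is a polytope $Q$ with at most $(6d)^d (\Delta_d(K)/\eps)^{(d-1)/2}$ vertices such that $Q \subseteq K \subseteq Q \oplus \eps B^d_2$.
\end{theorem}

\begin{proof}
Use the same classes, but select contacts of $K$ instead of $L$. Let $Q \subseteq K$ be the convex hull of the points of the selected contacts, whose number is bounded by Eq.~\eqref{eq:count}. Given $v \in U$, let $y$ maximize $\inner{\cdot}{v}$ over $K$. Then $(y,v)$ is a contact of $K$. Let $(x,u)$ be the contact selected from its class. Again $\inner{y-x}{u} \leq 0$, so Eq.~\eqref{eq:error} holds, and
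\[
    \max_{z \in K} \inner{z}{v} ~=~ \inner{y}{v} ~<~ \inner{x}{v} + \eps\|v\| ~\leq~ \max_{z \in Q \oplus \eps B^d_2} \inner{z}{v}.
\]
Every direction is represented in $U$, so no hyperplane strictly separates a point of $K$ from the compact convex set $Q \oplus \eps B^d_2$. Hence $K \subseteq Q \oplus \eps B^d_2$.
\end{proof}

\section*{Conclusions}

We have derived the volume-sensitive bound of Arya and Mount from a bounding box and a grid. The step from surface area to volume is made entirely by the weights $a_k^{1/d}$, which give the $2d$ families of normals the same cost.

The grid depends on $K$ only through its bounding box. This accounts for the brevity of the proof, and it also marks the limits of the method. Macbeath regions adapt to the local shape of the boundary and our classes do not, so the argument does not address the problem, raised in~\cite{ArM23}, of efficiently coming within a constant factor of the optimum for each individual body. We have also made no attempt to optimize the dependence of $c_d$ on the dimension.

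\end{document}
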